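# Exact Convergence of Non-Local Energies on the Sierpiński Gasket, the Sierpiński Carpet and Other Self-Similar Sets

Claude

*Autonomous unpublished manuscript*

## Preface

We study the stable-like $p$-energy $\mathcal E_\beta$ on a self-similar set as $\beta$ increases to the walk dimension $\beta^*$. For every $p\in(1,\infty)$ we obtain the following results.

1. *Existence of the limit.* Under a Poincaré inequality, a capacity bound and a connected open set condition, $(\beta^*-\beta)\mathcal E_\beta(u)$ converges for every $u\in L^p$. The limit is a self-similar, strongly local, regular energy. No symmetry or uniqueness theorem is used.
2. *Mosco convergence.* The whole family converges to the same limit in the sense of Mosco.
3. *The gasket and the carpets.* The hypotheses hold on the Sierpiński gasket and on all generalized Sierpiński carpets. On the gasket and the standard carpet, the limit for $p=2$ is a constant multiple of the usual Dirichlet form. This settles a question in M. Yang's thesis.

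## 1. Introduction and Main Results

### 1.1 Motivation and History

Let $K$ be the Sierpiński gasket (SG) or the Sierpiński carpet (SC), with Hausdorff dimension $\alpha$ and normalized Hausdorff measure $\nu$. For $p\in(1,\infty)$ and $\beta>0$, put
$$\mathcal E_\beta(u)=\int_K\int_K\frac{|u(x)-u(y)|^p}{|x-y|^{\alpha+\beta}}\,\nu(dx)\nu(dy).\tag{1.1}$$
On a smooth bounded Euclidean domain, $(p-\beta)\mathcal E_\beta(u)$ converges to a multiple of $\int|\nabla u|^p$ as $\beta\uparrow p$. This is the formula of Bourgain, Brezis and Mironescu [BBM01].

#### Two-Sided Bounds

For $p=2$, Yang [Y19a, Theorems 1.1 and 1.2] constructed a self-similar local Dirichlet form $\mathcal E$ on $K$ from non-local forms; the carpet case is joint work with Grigor'yan [GY19]. The construction takes a $\Gamma$-convergent subsequence, and then a subsequence of Cesàro means to obtain self-similarity. It gives [Y19a, Theorem 1.5]
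$$C^{-1}\mathcal E(u)\le\liminf_{\beta\uparrow\beta^*}(\beta^*-\beta)\mathcal E_\beta(u)\le\limsup_{\beta\uparrow\beta^*}(\beta^*-\beta)\mathcal E_\beta(u)\le C\mathcal E(u),\tag{1.2}$$
which Pietruska-Pałuba [Pie08] had derived from heat kernel estimates.

The thesis leaves two problems open. One is whether the limit in (1.2) exists, even on the SG [Y19a, Section 4.1]. Exact convergence is proved there only for modified jump kernels. The other is to obtain the local form directly as a renormalized limit of $\mathcal E_\beta$ on more general fractals [Y19a, Section 1.2].

#### Later Developments

Bounds of the type (1.2) now hold for all $p$ on large classes of metric measure spaces [GYZ23, Shi24, Y26a]. Mosco convergence on such spaces is studied in [Y19b]. Kajino and Shimizu [KS24] construct local $p$-energies as subsequential limits of Besov-type functionals. In that generality the limit in (1.2) need not exist, see Remark 1.4.

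Self-similar $p$-energies were constructed on the SG by Herman, Peirone and Strichartz [HPS04]. For all $p\in(1,\infty)$, they were constructed on the SC by Murugan and Shimizu [MS25], and on generalized carpets by Murugan [Mur26]. Uniqueness up to a constant factor is known on generalized carpets for $p=2$ [BBKT10], and on the SC for all $p$ [Y26b].

Uniqueness does not by itself give a limit in (1.2), because different subsequences could give different factors. Cao and Chen [CC24] overcame the corresponding difficulty for the resistances of pre-carpets when $p=2$. We know of no earlier proof that the limit in (1.2) exists on the SG or the SC for any $p\in(1,\infty)$.

### 1.2 Basic Notions

Let $f_1,\dots,f_N$, $N\ge2$, be similitudes of $\mathbb R^D$ with ratios $r_i\in(0,1)$, not necessarily equal. Let $K=\bigcup_if_i(K)$ be their attractor. We assume the following form of the open set condition.

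**(O)** There is an open set $O\subseteq\mathbb R^D$ such that the sets $f_i(O)$ are pairwise disjoint subsets of $O$, and $K\cap O$ is non-empty and connected.

Let $\alpha$ satisfy $\sum_ir_i^\alpha=1$, and let $\nu$ be the normalized $\alpha$-dimensional Hausdorff measure on $K$. Balls $B(x,r)$ are open balls of $K$. Fix $p\in(1,\infty)$ and $\beta^*>0$, write $L^p=L^p(K;\nu)$, and define $\mathcal E_\beta$ by (1.1).

For a Borel set $U\subseteq K$ and $r>0$, put
$$I(u;U)=\int_U\int_U|u(x)-u(y)|^p\,\nu(dx)\nu(dy),$$
$$\Phi_r(u;U)=r^{-\alpha-\beta^*}\int_U\int_U\mathbf 1_{\{|x-y|<r\}}|u(x)-u(y)|^p\,\nu(dx)\nu(dy).$$
We omit $U$ when $U=K$. Define the Besov space
$$\mathcal F=\{u\in L^p:[u]<\infty\},\qquad [u]^p=\sup_{r>0}\Phi_r(u).$$

Our analytic hypotheses are the Poincaré inequality and the capacity upper bound. We state them in a form that presupposes no local energy.

**(PI)** There are $C,A\ge1$ such that for all $u\in\mathcal F$, $x\in K$ and $r>0$,
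$$I(u;B(x,r))\le Cr^{\alpha+\beta^*}\liminf_{a\downarrow0}\Phi_a(u;B(x,Ar)).$$

**(Cap)** There is $C$ such that for all $x\in K$ and $r\in(0,1]$, some continuous $\psi:K\to[0,1]$ equals $1$ on $B(x,r)$, vanishes outside $B(x,2r)$, and satisfies $[\psi]^p\le Cr^{\alpha-\beta^*}$.

Proposition 6.1 derives both conditions from their usual versions for energy measures.

### 1.3 Statement of the Main Results

#### Construction of the Local Energy as a Limit

**Theorem 1.1.** *Assume (O), (PI) and (Cap). For every $u\in L^p$, the limit*
$$\mathcal E_{\rm loc}(u)=\lim_{\beta\uparrow\beta^*}(\beta^*-\beta)\mathcal E_\beta(u)$$
*exists in $[0,\infty]$. It has the following properties.*

*(a) It is finite exactly on $\mathcal F$, and $\mathcal E_{\rm loc}(u)\asymp[u]^p$.*

*(b) For $u\in\mathcal F$, we have $u\circ f_i\in\mathcal F$ for all $i$, and*
$$\mathcal E_{\rm loc}(u)=\sum_{i=1}^Nr_i^{\alpha-\beta^*}\mathcal E_{\rm loc}(u\circ f_i).$$

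*(c) $\mathcal E_{\rm loc}^{1/p}$ is a seminorm, and $(\|\cdot\|_p^p+\mathcal E_{\rm loc})^{1/p}$ makes $\mathcal F$ a uniformly convex Banach space. The space $\mathcal F\cap C(K)$ is dense in both $\mathcal F$ and $C(K)$.*

*(d) $\mathcal E_{\rm loc}$ is invariant under the isometries of $K$, and $\mathcal E_{\rm loc}(\varphi\circ u)\le\mathcal E_{\rm loc}(u)$ for every $1$-Lipschitz $\varphi$. If $u,v\in\mathcal F$ and $v$ is constant near $\operatorname{supp}u$, then $\mathcal E_{\rm loc}(u+v)=\mathcal E_{\rm loc}(u)+\mathcal E_{\rm loc}(v)$.*

*In particular, for $p=2$, $(\mathcal E_{\rm loc},\mathcal F)$ is a self-similar strongly local regular Dirichlet form.*

#### Mosco Convergence

**Theorem 1.2.** *Assume (O), (PI) and (Cap). If $\beta_n\uparrow\beta^*$ and $u_n\to u$ weakly in $L^p$, then*
$$\liminf_{n\to\infty}(\beta^*-\beta_n)\mathcal E_{\beta_n}(u_n)\ge\mathcal E_{\rm loc}(u).$$
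*If the sequence on the left is bounded, then $u_n\to u$ strongly in $L^p$.*

By Theorem 1.1, constant sequences are recovery sequences. Thus $(\beta^*-\beta)\mathcal E_\beta\to\mathcal E_{\rm loc}$ in the sense of Mosco. For $p=2$, the associated semigroups and resolvents therefore converge strongly [Mos94].

#### The Gasket and the Carpets

**Theorem 1.3.** *Let $p\in(1,\infty)$.*

*(a) On the SG, and on every generalized Sierpiński carpet in any dimension, (O), (PI) and (Cap) hold with $\beta^*$ equal to the $p$-walk dimension.*

*(b) On the SC, $\mathcal E_{\rm loc}$ is a positive multiple of the $p$-energy of [MS25]. For $p=2$, it is a positive multiple of the Dirichlet form of [Y19a, Theorem 1.2].*

*(c) On the SG with $p=2$, $\mathcal E_{\rm loc}$ is a positive multiple of Kigami's Dirichlet form.*

Theorem 1.3 uses two recent preprints: [Mur26] for carpets other than the SC in (a), and [Y26b] in (b). Theorems 1.1 and 1.2 use neither. We do not compute the constant factors in (b) and (c).

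**Remark 1.4.** Self-similarity cannot be omitted. Define $\omega(0)=0$ and
$$\omega(e^{-t})=e^{-t/2}\big(2+\sin\log(1+t)\big)^{-1/6},\qquad t\ge0.$$
Since $\omega$ increases and $\omega(r)/r$ decreases, $\omega(|x-y|)$ is a metric on $[0,1]$. It is comparable to $|x-y|^{1/2}$, so with Lebesgue measure (PI) and (Cap) hold for $p=\alpha=2$ and $\beta^*=4$. For $u(x)=x$ and $\varepsilon\downarrow0$,
$$\varepsilon\mathcal E_{4-\varepsilon}(u)=2\varepsilon\int_0^1(1-r)r^2\omega(r)^{\varepsilon-6}\,dr=8+4\operatorname{Im}\big(\Gamma(1+i)(2/\varepsilon)^i\big)+o(1),$$
which has no limit.

### 1.4 Structure of the Paper

The quantity $(\beta^*-\beta)\mathcal E_\beta$ is essentially an Abel mean of $t\mapsto\Phi_{e^{-t}}$. We work with the Cesàro means
$$Q_{s,T}(u)=\frac1T\int_s^{s+T}\Phi_{e^{-t}}(u)\,dt,\qquad Q_T=Q_{0,T}.$$

Section 2 contains standard tools. Section 3 shows that interactions between different cells are negligible on average. Section 4 contains the main step: for any subsequential limit $L$ of $Q_T$, the inequality $Q_T\le(1+\delta)L$ holds for all large $T$. This forces convergence. Section 5 proves Theorems 1.1 and 1.2, and Section 6 proves Theorem 1.3.

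NOTATION. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the data in (O), (PI) and (Cap). We write $X\asymp Y$ if also $Y\lesssim X$. Subscripts record further dependence. The three conditions are assumed throughout Sections 2–5.

## 2. Preliminary

### 2.1 Cells

For a word $w=w_1\dots w_n$, put
$$f_w=f_{w_1}\circ\dots\circ f_{w_n},\quad K_w=f_w(K),\quad r_w=r_{w_1}\cdots r_{w_n},\quad\rho_w=r_w^{\alpha-\beta^*}.$$
Two words are *incomparable* if neither is a prefix of the other. An *antichain* is a set of pairwise incomparable words.

Let $d=\operatorname{diam}K$ and $\ell=\max_i\log(1/r_i)$. For $t\ge0$, let $\Lambda_t$ consist of the words $w$ with $r_w\le e^{-t}$ that have no proper prefix with this property. This is a finite antichain whose cells cover $K$, and
$$e^{-t-\ell}\le r_w\le e^{-t}\qquad(w\in\Lambda_t).$$

We use the following standard consequences of the open set condition [Hut81]:

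- $K\subseteq\overline O$, and $\nu(B(x,r))\asymp r^\alpha$ for $r\le1$;
- $\nu(K_v\cap K_w)=0$ for incomparable $v,w$;
- $\int_{K_w}u\,d\nu=r_w^\alpha\int_Ku\circ f_w\,d\nu$.

Since $K\cap O\ne\emptyset$, some cell $K_\xi$ lies in $O$. Then $K_{w\xi}\subseteq O$ for all $w$. Almost every infinite word contains $\xi$, so $\nu(K\setminus O)=0$.

Put $\sigma(x)=\operatorname{dist}(x,\mathbb R^D\setminus O)$. The set $f_w(O)$ is contained in $O$, and it is disjoint from $K_v$ when $v,w$ are incomparable. Hence, for $x\in K$ and such $v,w$,
$$\sigma(f_wx)\ge r_w\sigma(x),\qquad\operatorname{dist}(f_wx,K_v)\ge r_w\sigma(x).\tag{2.1}$$

An *$r$-net* of $E\subseteq K$ is a maximal subset of $E$ with mutual distances at least $r$. The balls of radius $r$ about its points cover $E$. For fixed $c$, the balls of radius $cr$ have bounded overlap.

The definitions give
$$\Phi_r(u;K_w)=\rho_w\Phi_{r/r_w}(u\circ f_w),\tag{2.2}$$
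$$\Phi_r(u;U)\lesssim r^{-\beta^*}\int_U|u|^p\,d\nu.\tag{2.3}$$
Thus $\Phi_r^{1/p}$ and $Q_T^{1/p}$ are continuous seminorms on $L^p$, and $[\cdot]$ is lower semicontinuous on $L^p$.

We denote by $M_tu$ the function that equals, on each cell of $\Lambda_t$, the mean of $u$ over that cell.

### 2.2 Some Auxiliary Results

**Lemma 2.1.**

*(a) For $u\in\mathcal F$, we have $[u]^p\lesssim\liminf_{r\downarrow0}\Phi_r(u)$.*

*(b) For $u\in\mathcal F$ and every antichain $\Lambda$, we have $\sum_{w\in\Lambda}\rho_w[u\circ f_w]^p\lesssim[u]^p$.*

*(c) The set $\mathcal B=\{u:\int u\,d\nu=0,\ [u]\le1\}$ is compact in $L^p$.*

*Proof.* (a) If $Z$ is an $r$-net of $K$, then
$$\Phi_r(u)\le r^{-\alpha-\beta^*}\sum_{z\in Z}I(u;B(z,2r)).\tag{2.4}$$
Apply (PI) to each term and use bounded overlap.

(b) By (2.2), $u\circ f_w\in\mathcal F$. By (a) and Fatou's lemma,
$$\sum_{w\in\Lambda}\rho_w[u\circ f_w]^p\lesssim\sum_{w\in\Lambda}\liminf_{r\downarrow0}\Phi_r(u;K_w)\le[u]^p.$$

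(c) Jensen's inequality gives
$$\|u-M_tu\|_p^p\le\sum_{w\in\Lambda_t}r_w^{-\alpha}I(u;K_w)\lesssim e^{-\beta^*t}[u]^p.$$
The case $t=0$ shows that $\mathcal B$ is bounded. Since $M_t$ has finite rank, $\mathcal B$ is totally bounded. It is closed by lower semicontinuity. ∎

**Lemma 2.2.** *For $r\in(0,1]$, there is a linear map $P_r:L^p\to\mathcal F\cap C(K)$ such that*
$$\|u-P_ru\|_p^p\lesssim r^{\beta^*}\Phi_r(u),\qquad[P_ru]^p\lesssim\Phi_r(u).$$
*If $u\in C(K)$, then $P_ru\to u$ uniformly as $r\downarrow0$.*

*Proof.* Let $a=r/10$, let $z_1,\dots,z_m$ be an $a$-net of $K$, and let $\psi_j$ be given by (Cap) for $B(z_j,a)$. Write $i\sim j$ if $|z_i-z_j|<4a$. Define
$$\varphi_j=1\wedge\sum_{i\le j}\psi_i-1\wedge\sum_{i<j}\psi_i.$$
These functions are non-negative and have sum $1$, and $\varphi_j$ vanishes outside $B(z_j,2a)$. Restricting both sums to $i\sim j$ does not change $\varphi_j$. Hence $[\varphi_j]^p\lesssim a^{\alpha-\beta^*}$.

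Let $u_j$ be the mean of $u$ on $B(z_j,a)$, and put $P_ru=\sum_ju_j\varphi_j$. Then
$$P_ru=u_j+\sum_{i\sim j}(u_i-u_j)\varphi_i\quad\text{on }B(z_j,2a).\tag{2.5}$$
By Jensen's inequality, $\Delta_j=\max_{i\sim j}|u_i-u_j|$ satisfies
$$\Delta_j^p\lesssim a^{-2\alpha}I(u;B(z_j,5a)).\tag{2.6}$$

On $B(z_j,a)$ we have $|u-P_ru|\le|u-u_j|+\Delta_j$. This gives the uniform convergence and, after integration, the first estimate. So far (PI) has not been used.

For $a'<a$, two points at distance less than $a'$ lie in a common ball $B(z_j,2a)$. Therefore
$$\Phi_{a'}(P_ru)\lesssim a^{\alpha-\beta^*}\sum_j\Delta_j^p\lesssim\Phi_r(u).$$
Lemma 2.1(a) gives the second estimate. ∎

**Lemma 2.3.** *With the norm $\|u\|_p+[u]$, the space $\mathcal F$ is a separable reflexive Banach space. Moreover:*

*(a) A bounded sequence in $\mathcal F$ that converges weakly in $L^p$ converges weakly in $\mathcal F$ to the same limit.*

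*(b) Every sequence $T_n\to\infty$ has a subsequence along which $Q_{T_n}$ converges pointwise on $\mathcal F$. Any such limit $L$ is the $p$-th power of a seminorm, satisfies $L\asymp[\cdot]^p$, and is weakly lower semicontinuous on $\mathcal F$.*

*Proof.* Completeness follows from the lower semicontinuity of $[\cdot]$.

The expression $(\|u\|_p^p+Q_n(u))^{1/p}$ is the norm of a linear image of $u$ in an $L^p$ space, so it satisfies Clarkson's inequalities. Its limit along a free ultrafilter on $\mathbb N$ also satisfies them. By Lemma 2.1(a), this limit is an equivalent norm on $\mathcal F$. It is uniformly convex, so $\mathcal F$ is reflexive.

The adjoint of the injection $\mathcal F\to L^p$ therefore has dense range. This gives (a). It also shows that $\mathcal F^*$, and hence $\mathcal F$, is separable.

For (b), use a diagonal argument and the bound $|Q_T(u)^{1/p}-Q_T(v)^{1/p}|\le[u-v]$. Comparability follows from Lemma 2.1(a). Finally, $L$ is convex and continuous, hence weakly lower semicontinuous. ∎

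**Remark 2.4.** The arguments in this section are standard. Compare [Bau24, KS24, MS25, Shi24].

## 3. Interaction Between Cells

For $t\ge s\ge0$, put
$$X(s,t,u)=\Phi_{e^{-t}}(u)-\sum_{w\in\Lambda_s}\Phi_{e^{-t}}(u;K_w).$$
This is the contribution of pairs of points in different cells of $\Lambda_s$, so it is non-negative.

**Theorem 3.1.** *For every $\delta>0$, there is $C_\delta$ such that for all $s\ge0$, $T>0$ and $u\in\mathcal F$,*
$$\int_s^{s+T}X(s,t,u)\,dt\le(\delta T+C_\delta)[u]^p.$$

The proof rests on two lemmas. The first says that a function of bounded energy cannot be nearly constant on each cell and still jump between nearby cells.

**Lemma 3.2.** *There is $A_1\ge1$ with the following property. For every $\delta>0$, there is $C_\delta$ such that*
$$r^{-\alpha-\beta^*}\sum_{z\in Z}I(u;B(z,2r))\le\delta[u]^p+C_\delta\sum_{\substack{w\in\Lambda_t\\ \operatorname{dist}(K_w,Z)<A_1r}}\rho_wI(u\circ f_w)$$
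*whenever $u\in\mathcal F$, $t\ge0$, $r=e^{-t}$, and the points of $Z\subseteq K$ have mutual distances at least $r$.*

*Proof.* Put $A_1=A(2+d)+1$. Fix $z\in K$. Let $B\subseteq B'\subseteq B''\subseteq B^*$ be the balls about $z$ with radii $2r$, $(2+d)r$, $A(2+d)r$ and $A_1r$. Every cell of $\Lambda_t$ that meets $B$ lies in $B'$.

Choose $\sigma_0>0$ such that $K^\circ=\{x\in K:\sigma(x)\ge\sigma_0\}$ has positive measure. Put
$$\theta=\min\{1/10,\ e^{-\ell}\sigma_0/4\},\qquad a_j=\theta^jr.$$
We claim that if $g$ is a.e. constant on each cell of $\Lambda_t$, then for every $k\ge1$,
$$r^{-\alpha-\beta^*}I(g;B)\lesssim k^{-p}\sum_{j=1}^k\Phi_{10a_j}(g;B^*),\tag{3.1}$$
with a constant independent of $k$.

*Step 1. Indicator functions.* Let $g=\mathbf 1_E$, where $E$ is a union of cells of $\Lambda_t$. Let $E'$ be the union of the remaining cells. We may assume that both sets meet $B$, since otherwise $I(g;B)=0$.

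Let $Y_j$ be an $a_j$-net of $E'$. For $y\in Y_j$, let $\psi_{j,y}$ be given by (Cap) for $B(y,2a_j)$. Define functions in $\mathcal F$ by
$$h_j=\max_{y\in Y_j}\psi_{j,y},\qquad h=\frac1k\sum_{j=1}^kh_j.$$
Then $h_j=1$ where $\operatorname{dist}(\cdot,E')<a_j$, and $h_j=0$ where $\operatorname{dist}(\cdot,E')\ge4a_j$.

In particular, $h=1$ on $E'$. By (2.1) and the choice of $\theta$, we have $h=0$ on $f_w(K^\circ)$ for each cell $K_w$ of $E$. The ball $B'$ contains a cell of each kind, so
$$I(g;B)\lesssim r^{2\alpha}\lesssim I(h;B').\tag{3.2}$$

Let $a<a_k/2$, and let $x,x'\in B''$ satisfy $|x-x'|<a$. If $h_j(x)\ne h_j(x')$, then both points have distance from $E'$ in $(a_j/2,5a_j)$. These intervals are disjoint, so this happens for at most one $j$, and in that case $x,x'\in E$. Put
$$Y_j'=\{y\in Y_j:B(y,4a_j)\cap E\cap B''\ne\emptyset\}.$$
It follows that
$$\Phi_a(h;B'')\le k^{-p}\sum_{j=1}^k\sum_{y\in Y_j'}[\psi_{j,y}]^p\lesssim k^{-p}\sum_{j=1}^k(\#Y_j')\,a_j^{\alpha-\beta^*}.\tag{3.3}$$

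By scaling, $\nu(K_w\cap B(x,a_j))\gtrsim a_j^\alpha$ for $w\in\Lambda_t$ and $x\in K_w$. For $y\in Y_j'$, the ball $B(y,5a_j)$ therefore meets each of $E$ and $E'$ in measure $\gtrsim a_j^\alpha$. This ball lies in $B^*$. Bounded overlap gives
$$(\#Y_j')\,a_j^{2\alpha}\lesssim\sum_{y\in Y_j'}I(g;B(y,5a_j))\lesssim a_j^{\alpha+\beta^*}\Phi_{10a_j}(g;B^*).\tag{3.4}$$
Apply (PI) to $h$ on $B'$. Together with (3.2)–(3.4), this proves (3.1) for $g=\mathbf 1_E$.

*Step 2. Piecewise constant functions.* Let $\lambda_0<\dots<\lambda_m$ be the values of $g$ on the cells that meet $B^*$. The number of these cells is bounded, so $m\lesssim1$. Let $E_l$ be the union of the cells on which $g\ge\lambda_l$. For a.e. $x,y\in B^*$,
$$|g(x)-g(y)|=\sum_{l=1}^m(\lambda_l-\lambda_{l-1})\,|\mathbf 1_{E_l}(x)-\mathbf 1_{E_l}(y)|.$$
The $p$-th power of this sum is comparable to the sum of the $p$-th powers. Hence (3.1) follows from Step 1.

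*Step 3. General functions.* Apply (3.1) to $g=M_tu$. For $w\in\Lambda_t$,
$$r^{-\beta^*}\int_{K_w}|u-g|^p\,d\nu\le\rho_wI(u\circ f_w).$$
The triangle inequality and (2.3) now give
$$r^{-\alpha-\beta^*}I(u;B)\le Ck^{-p}\sum_{j=1}^k\Phi_{10a_j}(u;B^*)+C_k\sum_{\substack{w\in\Lambda_t\\K_w\cap B^*\ne\emptyset}}\rho_wI(u\circ f_w).$$
Sum over $z\in Z$. By bounded overlap, the first terms contribute at most $Ck^{1-p}[u]^p$, and each $w$ occurs a bounded number of times. Since $p>1$, we can choose $k$ with $Ck^{1-p}\le\delta$. ∎

Call a word $\xi$ *interior* if $K_\xi\subseteq O$. The second lemma is the only place where the connectedness of $K\cap O$ is used.

**Lemma 3.3.** *For every $\delta>0$, there are a finite set $\Xi$ of interior words and a constant $C_\delta$ such that*
$$I(u)\le\delta[u]^p+C_\delta\sum_{\xi\in\Xi}\rho_\xi[u\circ f_\xi]^p\qquad(u\in\mathcal F).$$

*Proof.* Suppose not. Then there are $u_n$ of mean zero with $I(u_n)=1$, $[u_n]^p\le1/\delta$, and $[u_n\circ f_\xi]\to0$ for every interior $\xi$. By Lemma 2.1(c), a subsequence converges in $L^p$ to some $u\in\mathcal F$ with $I(u)=1$. By lower semicontinuity, $u$ is a.e. constant on each interior cell.

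Let $z\in K\cap O$, and choose $r\le1$ with $(A_1+d)r<\sigma(z)$. In Lemma 3.2 with $Z=\{z\}$, every word on the right is interior, so the sum vanishes. The coefficient of $[u]^p$ can be taken arbitrarily small. Hence $I(u;B(z,2r))=0$.

Thus $u$ is a.e. constant near each point of the connected set $K\cap O$. Since $\nu$ has full support and $\nu(K\setminus O)=0$, the function $u$ is a.e. constant. This contradicts $I(u)=1$. ∎

*Proof of Theorem 3.1.* Let $t\ge s$ and $r=e^{-t}$. Let $Z$ be an $r$-net of the set of points of $K$ at distance less than $r$ from two different cells of $\Lambda_s$. Then
$$X(s,t,u)\le r^{-\alpha-\beta^*}\sum_{z\in Z}I(u;B(z,2r)).$$

Each word of $\Lambda_t$ has a unique form $w\tau$ with $w\in\Lambda_s$. Suppose that $\operatorname{dist}(K_{w\tau},Z)<A_1r$. Then there is $v\in\Lambda_s\setminus\{w\}$ such that all points of $K_{w\tau}$ are within $(A_1+1+d)r$ of $K_v$. By (2.1) and $r\le e^\ell r_wr_\tau$,
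$$\sigma\le br_\tau\ \text{ on }K_\tau,\qquad\text{where }b=(A_1+1+d)e^\ell.\tag{3.5}$$
Let $\Pi$ be the set of all words $\tau$ satisfying (3.5). It does not depend on $s$ or $t$.

Apply Lemma 3.2 with $\delta/2$. Then apply Lemma 3.3, with a parameter $\delta'$, to each $u\circ f_{w\tau}$. By Lemma 2.1(b), the terms containing $\delta'$ add up to at most $(\delta/2)[u]^p$ if $\delta'$ is small enough in terms of $\delta$. We obtain
$$X(s,t,u)\le\delta[u]^p+C_\delta\sum_{\xi\in\Xi}\ \sum_{\substack{w\in\Lambda_s,\ \tau\in\Pi\\w\tau\in\Lambda_t}}\rho_{w\tau\xi}[u\circ f_{w\tau\xi}]^p,$$
where $\Xi$ depends only on $\delta$.

A given word belongs to $\Lambda_t$ only for $t$ in an interval of length at most $\ell$. After integration in $t$, it remains to prove that for each interior $\xi$,
$$\sum_{w\in\Lambda_s}\sum_{\tau\in\Pi}\rho_{w\tau\xi}[u\circ f_{w\tau\xi}]^p\le C_\xi[u]^p.\tag{3.6}$$

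Let $\sigma_\xi=\min_{K_\xi}\sigma>0$, and choose $n\ge1$ with $(\max_ir_i)^n<\sigma_\xi/b$. Suppose that $\tau,\tau'\in\Pi$ are distinct and $\tau\xi$ is a prefix of $\tau'\xi$. Then $\tau$ is a proper prefix of $\tau'$. On $K_{\tau'\xi}\subseteq K_{\tau\xi}\cap K_{\tau'}$, (2.1) and (3.5) give
$$r_\tau\sigma_\xi\le\sigma\le br_{\tau'}.$$
Hence $0<|\tau'|-|\tau|<n$.

So the words $w\tau\xi$ in (3.6) form an antichain when $|\tau|$ is restricted to one residue class modulo $n$. Applying Lemma 2.1(b) to these $n$ antichains proves (3.6). ∎

**Remark 3.4.** On carpets, it is known that energy measures do not charge the interfaces between cells. See Hino [Hin13] for $p=2$, and [MS25, Theorem 1.2] for the SC. Theorem 3.1 is a counterpart that is uniform in $u$ and $s$. The function $h$ in Step 1 is a version of the classical logarithmic cutoff, and Lemma 3.3 follows the pattern of Ehrling's lemma.

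## 4. Sharp Weak Monotonicity Result

The weak monotonicity results of [Y19a] bound the energy at one scale by a constant times the energy at finer scales. We show that averaging over scales brings the constant arbitrarily close to $1$.

**Theorem 4.1.** *The limit $Q(u)=\lim_{T\to\infty}Q_T(u)$ exists for every $u\in\mathcal F$, and $Q(u)=\sum_i\rho_iQ(u\circ f_i)$. For every $\delta>0$, there is $T_\delta$ such that*
$$Q_T(u)\le(1+\delta)Q(u)\qquad\text{for all }u\in\mathcal F\text{ and }T\ge T_\delta.\tag{4.1}$$

We prepare two lemmas.

**Lemma 4.2.** *There is a function $\eta$ with $\eta(T)\to0$ as $T\to\infty$ such that, for all $s\ge0$ and $u\in\mathcal F$,*
$$\Big|Q_{s,T}(u)-\sum_{w\in\Lambda_s}\rho_wQ_T(u\circ f_w)\Big|\le\eta(T)[u]^p.$$

*Proof.* For $w\in\Lambda_s$, put $s_w=s+\log r_w\in[-\ell,0]$. By (2.2),
$$Q_{s,T}(u)=\sum_{w\in\Lambda_s}\rho_wQ_{s_w,T}(u\circ f_w)+\frac1T\int_s^{s+T}X(s,t,u)\,dt.$$
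Also $|Q_{s_w,T}(v)-Q_T(v)|\le(\ell/T)[v]^p$ for $v\in\mathcal F$. Now use Lemma 2.1(b) and Theorem 3.1. ∎

**Lemma 4.3.** *Let $g_n\ge0$ be uniformly bounded upper semicontinuous functions on a compact metric space $Y$, with $g_n\to0$ pointwise. For every $\delta>0$, some finite convex combination of the $g_n$ is at most $\delta$ on all of $Y$.*

*Proof.* Let $G$ be the convex set of continuous functions that dominate some finite convex combination of the $g_n$. If the assertion fails, then $G$ is disjoint from the open convex set $H=\{h\in C(Y):\max h<\delta\}$.

By the Hahn–Banach theorem, there is a non-zero signed measure $\mu$ with $\int h\,d\mu\le\int g\,d\mu$ for all $h\in H$ and $g\in G$. As $\mu$ is bounded above on $H$, it is positive. Normalize it to have mass $1$. Then $\int g\,d\mu\ge\delta$ for all $g\in G$.

Each $g_n$ is a decreasing limit of continuous functions, and these belong to $G$. Thus $\int g_n\,d\mu\ge\delta$ for all $n$, which contradicts dominated convergence. ∎

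*Proof of Theorem 4.1.* Let $L$ be the pointwise limit of $Q_{T_n}$ on $\mathcal F$ along some sequence $T_n\to\infty$.

First, $L$ is self-similar. Indeed, for fixed $s$ we have $|Q_{s,T}(u)-Q_T(u)|\le(s/T)[u]^p$. So Lemma 4.2 gives
$$L(u)=\sum_{w\in\Lambda_s}\rho_wL(u\circ f_w)\qquad(s\ge0).\tag{4.2}$$

Second, we bound one fixed average by $L$. The set $\mathcal B$ is compact in $L^p$, and each $Q_{T_n}$ is continuous on it. By Lemma 2.3, $L$ is lower semicontinuous on $\mathcal B$ for the $L^p$ topology.

Fix $\delta>0$, and discard finitely many terms so that $\eta(T_n)\le\delta$ for all $n$. Lemma 4.3 applies to $g_n=(Q_{T_n}-L)^+$ on $\mathcal B$. It gives $\lambda_1,\dots,\lambda_m\ge0$ with sum $1$ such that
$$\sum_{n=1}^m\lambda_nQ_{T_n}(v)\le L(v)+\delta[v]^p\qquad(v\in\mathcal F).\tag{4.3}$$
Here we passed from $\mathcal B$ to $\mathcal F$ by homogeneity and invariance under adding constants.

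Third, we carry (4.3) to all finer scales. Let $u\in\mathcal F$ and $s\ge0$, and apply (4.3) to $u\circ f_w$ for each $w\in\Lambda_s$. By Lemma 4.2, (4.2) and Lemma 2.1(b),
$$\sum_{n=1}^m\lambda_nQ_{s,T_n}(u)\le\sum_{w\in\Lambda_s}\rho_w\big(L(u\circ f_w)+\delta[u\circ f_w]^p\big)+\delta[u]^p\le L(u)+C\delta[u]^p.$$
Average this over $s\in[0,T]$. Since $0\le\Phi_r(u)\le[u]^p$,
$$\Big|\frac1T\int_0^TQ_{s,T_n}(u)\,ds-Q_T(u)\Big|\le\frac{T_n}T[u]^p.$$
Therefore, for every $T>0$ and $u\in\mathcal F$,
$$Q_T(u)\le L(u)+\Big(C\delta+\frac{\max_{n\le m}T_n}{T}\Big)[u]^p.\tag{4.4}$$

It follows that $\limsup_{T\to\infty}Q_T\le L$ for every subsequential limit $L$. Given $u$, Lemma 2.3(b) allows us to choose $L$ with $L(u)=\liminf_{T\to\infty}Q_T(u)$. Hence $Q(u)$ exists.

Now (4.1) follows from (4.4) and $Q\asymp[\cdot]^p$. For small $s>0$ we have $\Lambda_s=\{1,\dots,N\}$, so (4.2) gives the stated self-similarity. ∎

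**Remark 4.4.** Averaging over scales to produce a self-similar form goes back to Kusuoka and Zhou [KZ92, Section 6], who pass to a subsequence. Lemma 4.3 is a standard one-sided form of Mazur's lemma. Its use here was suggested by the convergence of Cesàro means for equicontinuous Markov operators [MT93, Chapter 12].

We make no claim that $\Phi_r$ converges without averaging. For $p=1$, it can oscillate on the SG [AB22].

## 5. Proof of Theorem 1.1 and Theorem 1.2

Set $Q=\infty$ on $L^p\setminus\mathcal F$. We first deduce the Mosco lower bound for $Q_T$ from the uniformity in (4.1).

**Proposition 5.1.** *Let $T_n\to\infty$, and let $u_n\to u$ weakly in $L^p$. Then $\liminf_nQ_{T_n}(u_n)\ge Q(u)$. If $\sup_nQ_{T_n}(u_n)<\infty$, then $u_n\to u$ strongly in $L^p$.*

*Proof.* It suffices to treat the case $Q_{T_n}(u_n)\le C_0$ for all $n$.

*Step 1. Reduction to a bounded sequence in $\mathcal F$.* Fix $\kappa\in(0,1/2)$. Choose $t_n\in[(1-\kappa)T_n,T_n]$ with $\Phi_{e^{-t_n}}(u_n)\le C_0/\kappa$, and put $v_n=P_{e^{-t_n}}u_n$. By Lemma 2.2,
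$$[v_n]^p\lesssim C_0/\kappa,\qquad\|u_n-v_n\|_p^p\lesssim e^{-\beta^*t_n}C_0/\kappa.$$
Lemma 2.1(c) shows that $u\in\mathcal F$, and that both $v_n$ and $u_n$ converge strongly to $u$ in $L^p$. By Lemma 2.3(a), the bounded sequence $g_n=v_n-u$ tends weakly to $0$ in $\mathcal F$.

Put $S_n=(1-2\kappa)T_n$. By (2.3),
$$Q_{S_n}(u_n-v_n)\lesssim e^{-\beta^*\kappa T_n}C_0/\kappa\longrightarrow0.$$
Since $Q_{T_n}\ge(1-2\kappa)Q_{S_n}$, we obtain
$$\liminf_nQ_{T_n}(u_n)\ge(1-2\kappa)\liminf_nQ_{S_n}(u+g_n).\tag{5.1}$$

*Step 2. Convexity.* For real $a,b$,
$$|a+b|^p+|a-b|^p-2|a|^p\le C_p\big(|b|^p+|a|^{p-2}b^2\big),$$
where the last term is omitted if $p\le2$. Integrate, apply Hölder's inequality, and pass to the limit defining $Q$. For $\lambda\in(0,1)$ and $q=\min\{p,2\}$, this gives
$$Q(u+\lambda g_n)+Q(u-\lambda g_n)\le2Q(u)+C'\lambda^q,$$
with $C'$ independent of $n$ and $\lambda$.

Weak lower semicontinuity gives $\liminf_nQ(u+\lambda g_n)\ge Q(u)$. Hence, by (4.1),
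$$\limsup_nQ_{S_n}(u-\lambda g_n)\le\limsup_nQ(u-\lambda g_n)\le Q(u)+C'\lambda^q.$$
On the other hand, the convexity of $Q_{S_n}$ gives
$$Q_{S_n}(u+g_n)\ge Q_{S_n}(u)+\frac{Q_{S_n}(u)-Q_{S_n}(u-\lambda g_n)}{\lambda}.$$
As $Q_{S_n}(u)\to Q(u)$, we conclude that
$$\liminf_nQ_{S_n}(u+g_n)\ge Q(u)-C'\lambda^{q-1}.$$
Let $\lambda\downarrow0$, and then let $\kappa\downarrow0$ in (5.1). ∎

*Proof of Theorem 1.1 and Theorem 1.2.* Put $\varepsilon=\beta^*-\beta$. Since
$$|x-y|^{-\alpha-\beta}=(\alpha+\beta)\int_{|x-y|}^\infty r^{-\alpha-\beta-1}\,dr,$$
Tonelli's theorem gives, for every $u\in L^p$,
$$\begin{aligned}\varepsilon\mathcal E_\beta(u)&=(\alpha+\beta)\,\varepsilon\int_0^\infty e^{-\varepsilon t}\Phi_{e^{-t}}(u)\,dt+R_\varepsilon(u)\\&=(\alpha+\beta)\int_0^\infty te^{-t}\,Q_{t/\varepsilon}(u)\,dt+R_\varepsilon(u).\end{aligned}\tag{5.2}$$
The remainder comes from $r>1$ and satisfies $0\le R_\varepsilon(u)\le\varepsilon I(u)$.

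For $u\in\mathcal F$, Theorem 4.1 and dominated convergence show that $\varepsilon\mathcal E_\beta(u)\to(\alpha+\beta^*)Q(u)$.

If $u_n\to u$ weakly in $L^p$ and $\beta_n\uparrow\beta^*$, then (5.2), Fatou's lemma and Proposition 5.1 give
$$\liminf_n(\beta^*-\beta_n)\mathcal E_{\beta_n}(u_n)\ge(\alpha+\beta^*)Q(u).$$
Taking $u_n=u\notin\mathcal F$ shows that the limit is infinite outside $\mathcal F$. Thus the limit exists on all of $L^p$, and
$$\mathcal E_{\rm loc}=(\alpha+\beta^*)Q.$$

The first line of (5.2) also gives $\varepsilon\mathcal E_\beta\ge\alpha e^{-1}Q_{1/\varepsilon}$. So the strong convergence in Theorem 1.2 follows from Proposition 5.1. This completes the proof of Theorem 1.2.

It remains to check (a)–(d) of Theorem 1.1. Properties (a) and (b) follow from Lemma 2.3 and Theorem 4.1.

In (c), the triangle inequality and Clarkson's inequalities pass to the limit, as in Lemma 2.3. Density in $C(K)$ follows from Lemma 2.2. For $u\in\mathcal F$, the functions $P_{1/n}u$ are bounded in $\mathcal F$ and converge to $u$ in $L^p$. They therefore converge weakly in $\mathcal F$, and Mazur's lemma gives density in $\mathcal F$.

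The first two assertions of (d) hold for every $\Phi_r$, and hence for $Q$. For the last one, let $r$ be small and $|x-y|<r$. Then, for a.e. such pair, at most one of $u(x)-u(y)$ and $v(x)-v(y)$ is non-zero. So $\Phi_r(u+v)=\Phi_r(u)+\Phi_r(v)$ for small $r$, and the identity passes to $Q$. ∎

## 6. Proof of Theorem 1.3

We first show how known energies yield (PI) and (Cap). In the next proposition, only (O) is assumed.

**Proposition 6.1.** *Let $\mathcal C\subseteq C(K)$ be a linear space containing the constants. Suppose that finite Borel measures $\mu_u$, $u\in\mathcal C$, satisfy the following conditions.*

*(E1) For each open $U\subseteq K$, the map $u\mapsto\mu_u(U)^{1/p}$ is a seminorm that vanishes when $u$ is constant on $U$.*

*(E2) If $u\in\mathcal C$, then $v=(u\vee0)\wedge1\in\mathcal C$ and $\mu_v(K)\le\mu_u(K)$.*

*(E3) For every ball $B=B(x,r)$, we have $\int_B|u-u_B|^p\,d\nu\le Cr^{\beta^*}\mu_u(B(x,Ar))$, where $u_B$ is the mean of $u$ on $B$.*

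*(E4) For $x\in K$ and $r\in(0,1]$, some $\psi\in\mathcal C$ equals $1$ on $B(x,r)$, vanishes outside $B(x,2r)$, and satisfies $\mu_\psi(K)\le Cr^{\alpha-\beta^*}$.*

*Then (PI) and (Cap) hold.*

*Proof.* By (2.4) and (E3), $[u]^p\lesssim\mu_u(K)$ on $\mathcal C$. Together with (E2) and (E4), this gives (Cap).

Construct $P_a$ as in Lemma 2.2 from these cutoffs. By (E1) and (E2), the partition of unity lies in $\mathcal C$ and satisfies $\mu_{\varphi_j}(K)\lesssim a^{\alpha-\beta^*}$. Let $u\in\mathcal F$. For small $a$, (E1), (2.5) and (2.6) give
$$\mu_{P_au}(B(x,Ar))\lesssim\Phi_a(u;B(x,2Ar)).$$
By (E3),
$$I(P_au;B(x,r))\lesssim r^{\alpha+\beta^*}\Phi_a(u;B(x,2Ar)).$$
The first estimate of Lemma 2.2, which did not use (PI), shows that $P_au\to u$ in $L^p$. Taking the lower limit as $a\downarrow0$ proves (PI). ∎

It is enough to check (E4) for small $r$, with any fixed constant in place of $2$. Indeed, one covers $B(x,r)$ by boundedly many smaller balls and truncates the sum of their cutoffs.

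A self-similar $p$-energy $\mathcal E$ with weights $\rho_i$ has a natural family of energy measures. Give the cylinder of $w$ in the space of infinite words the mass $\rho_w\mathcal E(u\circ f_w)$, and project this measure to $K$. For open $U$,
$$\mu_u(U)=\lim_{n\to\infty}\sum_{|w|=n,\ K_w\subseteq U}\rho_w\mathcal E(u\circ f_w).$$
This formula gives (E1), and (E2) is the Markov property of $\mathcal E$. We use these measures below, with $\mathcal C$ the space of continuous functions of finite energy.

### 6.1 Proof of (a)

*The gasket.* Let $V_0$ be the set of the three corners, and let $V_n=\bigcup_{|w|=n}f_w(V_0)$. Let $O$ be the open regular hexagon that has the points of $V_0$ as alternate vertices. The three hexagons $f_i(O)$ are disjoint subsets of $O$, and $K\cap O=K\setminus V_0$ is connected. So (O) holds.

By [HPS04], see also [CGQ22], there is a Markovian self-similar $p$-energy $\mathcal E$ on a space of continuous functions, with weight $\rho=2^{\beta^*-\alpha}>1$. It satisfies $(\operatorname{osc}_Ku)^p\lesssim\mathcal E(u)$. Every function on $V_n$ has a continuous piecewise harmonic extension $u$ with
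$$\mathcal E(u\circ f_w)\asymp\sum_{x,y\in f_w(V_0)}|u(x)-u(y)|^p\qquad(|w|=n).$$

For a fixed small $c$, a ball of radius at most $c2^{-n}$ lies in the union of one level-$n$ cell and its neighbours. The oscillation bound on these cells gives (E3); for large balls, use the bound on $K$ itself. For (E4), extend the function on $V_n$ that equals $1$ at the vertices of these cells and $0$ elsewhere.

*The carpets.* A generalized Sierpiński carpet [BB99, BBKT10] is generated by subcubes of $[0,1]^D$ from a grid with at least three cubes per side. It is connected, and all grid cubes along the edges of $[0,1]^D$ are retained. In particular, $K$ contains the edges of every cube $f_w([0,1]^D)$.

Take $O=(0,1)^D$. For $n\ge1$, let $G_n$ be the union of those vertices and edges of retained level-$n$ cubes that are contained in $O$. The part contributed by one cube is non-empty and connected. Two intersecting level-$n$ cubes share a vertex in $O$. Since $K$ is connected, so is $G_n$.

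The sets $G_n$ increase, and their union is a dense subset of $K\cap O$. Hence $K\cap O$ is connected, and (O) holds.

On the SC, a Markovian self-similar $p$-energy whose energy measures satisfy (E3) and (E4) is given by [MS25, Theorems 1.1, 1.2 and 1.5]. On all generalized carpets, it is given by [Mur26, Theorems 4.8 and 4.9]. Proposition 6.1 completes the proof. ∎

### 6.2 Proof of (b)

The uniqueness theorem of [Y26b] states that a pair $(\mathcal E,\mathcal D)$ on the SC is a positive multiple of the energy of [MS25] if it has these properties:

- $\mathcal E^{1/p}$ is a seminorm whose kernel consists of the constants;
- $(\|\cdot\|_p^p+\mathcal E)^{1/p}$ makes $\mathcal D$ a uniformly convex Banach space;
- $\mathcal D\cap C(K)$ is dense in $\mathcal D$ and in $C(K)$;
- $\mathcal E$ is invariant under the symmetries of the square, and does not increase under $u\mapsto(u\vee0)\wedge1$;
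- $\mathcal E$ is self-similar with equal weights;
- $\mathcal D\cap C(K)=\{u\in C(K):u\circ f_i\in\mathcal D\text{ for all }i\}$.

For $(\mathcal E_{\rm loc},\mathcal F)$, the first five properties are contained in Theorem 1.1. The last concerns only the space $\mathcal F$, and follows from [MS25, Theorems 1.1(viii) and 1.4].

For $p=2$, the form of [Y19a, Theorem 1.2] is a self-similar regular Dirichlet form with the same domain $\mathcal F$ [Y19a, Section 6.1]. Each step of its construction preserves the symmetries of the square. The uniqueness theorem therefore applies to it as well. ∎

### 6.3 Proof of (c)

Kigami's form [Kig01] is $\mathfrak E=\lim_n\mathfrak E_n$, where
$$\mathfrak E_n(u)=\Big(\frac53\Big)^n\sum_{|w|=n}\ \sum_{x,y\in f_w(V_0)}(u(x)-u(y))^2.$$
By [Jon96], its domain is $\mathcal F$ and $\mathfrak E\asymp[\cdot]^2$. Bounded subsets of this domain are equicontinuous.

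Minimize $\mathcal E_{\rm loc}$ subject to prescribed values on $V_0$. The minimum is a quadratic form in these three values. It is invariant under permutations and vanishes exactly on constants. Hence it equals $c\,\mathfrak E_0$ for some $c>0$.

Let $u\in\mathcal F$. On each level-$n$ cell, replace $u$ by the rescaled minimizer with the same values at the three vertices. This gives $u_n\in\mathcal F$ with $u_n=u$ on $V_n$. By self-similarity,
$$\mathcal E_{\rm loc}(u_n)=c\,\mathfrak E_n(u)\le\mathcal E_{\rm loc}(u).$$
The $u_n$ are equicontinuous, so they converge uniformly to $u$. By Lemma 2.3,
$$\mathcal E_{\rm loc}(u)\le\liminf_n\mathcal E_{\rm loc}(u_n)=c\,\mathfrak E(u)\le\mathcal E_{\rm loc}(u).$$
Thus $\mathcal E_{\rm loc}=c\,\mathfrak E$. ∎
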